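\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ram}{\mathfrak{r}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{On Severi varieties in twice the primitive class\\ of a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a general primitive $K3$ surface $(X,L)$ of genus $g\ge 8$, the
Severi variety of irreducible nodal curves of geometric genus $h$ in
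$|2L|$ is irreducible for $21\le h\le 4g-3$. So is the corresponding
universal Severi variety.
\end{abstract}

\section*{Introduction}

The Severi problem asks whether the irreducible nodal curves of given
genus in a linear system form an irreducible family. Harris
\cite{harris} solved it for the plane, by degenerating to curves of
lower genus and computing the monodromy of their nodes. On a $K3$
surface, curves of genus $h$ move in only $h$ dimensions whatever their
degree, and degenerations are much harder to force.

Let $(X,L)$ be a general primitive $K3$ surface of genus $g$. Dedieu
\cite{dedieu} raised the Severi problem for the universal families of
nodal curves in $|kL|$. Ciliberto and Dedieu \cite{CD} settled it for
$k=1$ and $3\le g\le 11$, $g\ne 10$. Still for $k=1$, Bruno and
Lelli-Chiesa \cite{BLC} obtained irreducibility on $X$ itself, for all
$g$ and all $h\ge 4$. For $k\ge 2$, the results we know of in the
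literature require the number of nodes to be a small fraction of the
arithmetic genus (see \S\ref{ssec:USV}).

Here we treat the first non-primitive class. Theorem \ref{theo:main}
says that the Severi variety of genus $h$ curves in $|2L|$ is
irreducible as soon as $h\ge 21$, a bound independent of $g$. The cases
$h\le 20$ and $k\ge 3$ are not settled.

The proof specialises $X$ to a surface containing a smooth rational
curve $A$ with $A\cdot L=0$. Containing $A$ is then a single linear
condition, and removing one copy of $A$ turns $2L$ into the primitive
class $2L-A$. Two facts make this useful. First, copies of $A$ can be
split off repeatedly with no loss of genus, until one reaches a family
whose monodromy can be computed. Secondly, if the curves break into two
halves along the way, the component under study can be identified
directly.

Several tools are borrowed. Degenerations to a $(-2)$-curve are used in
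\cite{AB}, and tangency conditions are counted as in \cite{CH}.
Unramified stable maps to $K3$ surfaces are used as in \cite{BHT,kemeny},
and connectedness in codimension one as in \cite{BLC}. The role of the
monodromy of nodes is the same as in \cite{harris}.

In \S\ref{sec:K3} we collect background on Severi varieties and stable
maps. The theorem is stated and proved in \S\ref{sec:main}. We set up
the degeneration in \S\ref{ssec:degen}, describe families of small
codimension in \S\ref{ssec:codim}, and compute monodromy groups in
\S\ref{ssec:mono}. The two facts above are proved in
\S\ref{ssec:descent} and \S\ref{ssec:split} respectively, and are
combined in \S\ref{ssec:proof}.

\section{Curves on $K3$ surfaces}\label{sec:K3}

\subsection{Generalities}

We work over $\C$. A \emph{primitive $K3$ surface of genus $g$} is a
$K3$ surface $X$ with an indivisible nef line bundle $L$ such that
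$L^2=2g-2$. We write $\omega$ for a symplectic form on $X$, $g(C)$ for
the geometric genus of an integral curve $C$, and $K_C$ for the
canonical bundle of its normalisation.

A variety of pure dimension $n$ is \emph{connected in codimension one}
if any two components are joined by a chain of components whose
consecutive members meet in dimension $n-1$. We need two classical
facts.
\begin{itemize}
\item[(C1)] Let $\mathcal Z\to B$ be projective and surjective, with
$\mathcal Z$ irreducible, $B$ smooth, and irreducible general fibre of
dimension $n$. Then every fibre of dimension $n$ is connected in
codimension one. (Cut by general hyperplanes and apply Zariski's
connectedness theorem.)
\item[(C2)] A germ defined by $r$ equations in $\C^N$, whose singular
locus has dimension less than $N-r-1$, is irreducible
\cite[XIII, 2.1]{SGA2}.
\end{itemize}

\subsection{Severi varieties}\label{ssec:severi}

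Let $V_{k,h}(X,L)\subset|kL|$ be the Severi variety of irreducible nodal
curves of geometric genus $h$. More generally, a \emph{Severi family} of
genus $h$ on a $K3$ surface is an irreducible component of the locus of
integral curves of geometric genus $h$ in a complete linear system. It
has dimension $h$. If $h\ge 1$, its general member is immersed, avoids
any given finite set, and is transverse to any given reduced curve (see
\cite{DS} and \S\ref{ssec:codim}).

\begin{theo}[Chen \cite{chen1,chen2,chen3}]\label{theo:chen}
Let $(X,L)$ be general and $0\le h\le g$. Then $|L|$ contains Severi
families of genus $h$. The general member of each is nodal. If $h\ge1$,
the closure of each contains a Severi family of genus $h-1$.
\end{theo}

Let $V$ be a Severi family whose general member is nodal. The nodes can
be smoothed independently, and this produces all Severi families having
$V$ in their closure. The family obtained depends only on the monodromy
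orbit of the set of smoothed nodes. We say that $V$ has \emph{full
monodromy} if its monodromy group is the whole symmetric group of the
nodes. Then, in each higher genus up to the arithmetic genus, exactly
one Severi family has $V$ in its closure, and it has full monodromy too.

\subsection{Universal Severi varieties}\label{ssec:USV}

As $(X,L)$ varies, the $V_{k,h}(X,L)$ form the universal Severi variety
$\mathscr V^g_{k,h}$. Each of its components dominates the moduli stack
of primitive $K3$ surfaces of genus $g$ \cite[Proposition 4.8]{fkps}.
Hence $\mathscr V^g_{k,h}$ is irreducible if the general $V_{k,h}(X,L)$
is.

The conjecture recorded in \cite{CD} is that $\mathscr V^g_{k,h}$ is
always irreducible. For $k=1$ see \cite{CD,CD2,BLC}. For $k\ge2$ there
are results of Keilen \cite{keilen}, Kemeny \cite{kemeny}, Ballico
\cite{ballico} and Dedieu \cite{dedieu2}, which rest on positivity
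properties of $kL$. When $k=2$ the arithmetic genus is $4g-3$, and these
results require $h$ to be at least about $3g$.

\subsection{Stable maps}\label{ssec:maps}

Let $\mathcal X\to\Delta$ be a smooth family of $K3$ surfaces $X_t$ over
a disc, possibly constant. Let $\beta$ be a class which is algebraic on
all fibres, and $M\to\Delta$ the space of stable maps
$f:\Sigma\to X_t$ of genus $h$ and class $\beta$. Locally, $M$ is
defined set-theoretically by $N-h-1$ equations in some $\C^N$. This
follows from the usual obstruction theory after adding to $\Delta$ a
direction in which $\beta$ is not algebraic \cite[\S2]{HK}.

A node of $\Sigma$ is \emph{transverse} if $f$ immerses its two branches
with distinct tangents. The map $f$ is \emph{unramified} if it immerses
every component and all nodes are transverse. Near a node, the universal
curve has equation $uv=\tau$, where $\tau$ is a function on $M$.

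\begin{lem}\label{lem:smooth}
Assume that $f$ contracts no component and has transverse nodes. Let
$\ram$ be its ramification divisor and $N_f$ its normal sheaf. If
$h^0(\O_\Sigma(\ram))=1$, then $M\to\Delta$ is smooth of relative
dimension $h$ at $f$. If $h^0(\O_\Sigma(\ram+2a))=1$ for a smooth point
$a$, then $\H^0(N_f)\to\H^0(N_f|_{2a})$ is onto.
\end{lem}

\begin{proof}
One has $\chi(N_f)=h-1$, and $N_f$ modulo torsion is the dualising sheaf
twisted by $-\ram$. So $h^1(N_f)=1$ and $h^0(N_f)=h$, while
$\dim_fM\ge h+1$. The last assertion follows from Serre duality.
\end{proof}

\begin{lem}\label{lem:period}
Consider a separating node of $\Sigma$, and let $\gamma$ be the class of
one of its sides. If the node is transverse, then $\int_\gamma\omega_t$
is $\tau$ times a unit. Thus a transverse separating node cannot be
smoothed while $\gamma$ stays algebraic.
\end{lem}

\begin{proof}
Write $\omega_t=dx\wedge dy$ near the image of the node. By Stokes'
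theorem, the period is $\pm\oint x\,dy$ along the vanishing cycle.
Expand $x=\sum x_nu^n$ and $y=\sum y_nu^n$ on the annulus $uv=\tau$. The
integral is $2\pi i\sum n\,x_{-n}y_n$, and $x_{-n},y_{-n}$ are divisible
by $\tau^n$ for $n>0$. So it is $\tau$ times a function whose value at
$f$ is $\pm2\pi i\,\omega(\partial_uf,\partial_vf)\neq0$.
\end{proof}

\begin{lem}\label{lem:exchange}
Let $f$ be unramified, and assume that its general deformation
normalises a nodal curve in a Severi family $V$ on $X_t$. Let $\nu$ be a
node and $b$ a smooth point of $\Sigma$ with $f(b)=f(\nu)$, the three
branches being pairwise transverse. Assume that some deformation of $f$,
keeping the surface and the nodes of $\Sigma$, moves $f(\nu)$ off the
branch at $b$ to first order.

Then a monodromy transformation of $V$ exchanges the two nodes in which
the branch at $b$ meets the smoothing of $\nu$. It fixes all nodes which
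come from transverse crossings of two smooth points of $\Sigma$.
\end{lem}

\begin{proof}
The two nodes are the roots $\xi$ of an equation $\xi(\rho-\xi)=e\tau$,
with $e$ a unit. By assumption $\rho$ is a coordinate on a disc through
$f$ contained in $\{\tau=0\}$. The set $\{\tau=0\}$ is a smooth
hypersurface: use Lemma \ref{lem:period} if $\nu$ separates, and
otherwise Lemma \ref{lem:smooth} for the normalisation at $\nu$. So we
can move the disc to a nearby disc of maps to $X_t$ on which $\tau$ has
no zero. There the discriminant has two simple zeros, and we turn around
one of them.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theo}\label{theo:main}
Let $g\ge8$ and $21\le h\le 4g-3$, and let $(X,L)$ be a general
primitive $K3$ surface of genus $g$. Then $V_{2,h}(X,L)$ is irreducible,
is dense among the integral curves of genus $h$ in $|2L|$, and has full
monodromy. In particular $\mathscr V^g_{2,h}$ is irreducible.
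\end{theo}

These properties are constructible, so we may take $X$ very general. We
shall show that every Severi family of genus $h\geq21$ in $|2L|$ comes
from smoothing the union of two curves of $|L|$, and that only one
family arises in this way. Until the last step of the proof, $g\ge2$ is
arbitrary.

\subsection{Degeneration to a nodal surface}\label{ssec:degen}

Let $X_0$ be a $K3$ surface with $\Pic X_0=\Z L\oplus\Z A$, where $L$ is
nef, $L^2=2g-2$, and $A$ is a smooth rational curve with $L\cdot A=0$.
The letter $Y$ stands for either $X$ or $X_0$. The \emph{degree} of a
curve $C\subset Y$ is the integer $L\cdot C/L^2$. The only integral
curve of degree $0$ is $A$.

The next proof uses the universal cover of a nodal fibre, as do Bryan
and Leung \cite{BL}; compare also \cite{chen2}.

\begin{lem}\label{lem:X0}
One can choose $X_0$ so that all its rational curves of degree $1$ are
immersed, with all branches transverse to $A$.
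\end{lem}

\begin{proof}
Let $X_1$ be an elliptic $K3$ surface with section $S$ and fibre $F$,
whose singular fibres are of type $I_1$ except for one of type $I_2$.
Let $A$ be the component of the latter which misses $S$, and put
$L=S+gF$. We take for $X_0$ a very general small deformation of $X_1$
keeping $L$ and $A$.

If the assertion failed arbitrarily close to $X_1$, a sequence of
counterexamples $f_n$ with source $\P^1$ would converge to a stable map
to $X_1$. Its degree on $F$ is $1$, so it consists of a section and of
trees mapping to singular fibres. Away from the singular fibres, $f_n$
is eventually an immersion and misses $A$.

Consider a singular fibre, with equation $z=0$. In the universal cover
of a tubular neighbourhood it becomes an infinite chain of
$(-2)$-curves. A small disc of the section, together with the tree
attached to it, lifts to this cover. The lift lies in a strongly
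pseudoconvex neighbourhood $N$ of a long finite subchain, away from its
extremities. The deformation of $X_1$ induces one of $N$. Since
$\H^1(N,\O_N)=0$, the function $z$ extends to it after shrinking
\cite{riem}.

For large $n$, a disc in the source of $f_n$ lifts as well. On its
boundary $z$ is close to a coordinate, so $z\circ f_n$ is a coordinate
inside, by the argument principle. The lifts of $A$ met by this disc are
compact, so $z$ is constant on them. Hence $f_n$ is an immersion
transverse to $A$, a contradiction.
\end{proof}

We fix such an $X_0$. For a nef and big class $\beta$ of degree at most
$2$, a \emph{$\beta$-deformation} is a general one-parameter deformation
$\mathcal X\to\Delta$ of $X_0$ keeping $\beta$ algebraic. A class of
$\Pic X_0$ stays algebraic only if it lies in $\Q\beta$. After a base
change, each Severi family $V$ of class $\beta$ on $X_t$ is defined over
$\Delta$. We let $M_V$ be its closure in $M$, and $\mathcal V$ the
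normalisation of its closure in the relative linear system. Unless
$\beta$ is specified, it is $L$ or $2L$, and $X=X_t$.

A curve $2C+mA$ can be a limit of integral curves of genus $h$ only if
$2g(C)-1\le h$. For dimension reasons it is never the general member of
the families considered below.

Let a normal variety parametrise curves, the general one being integral.
Let $w$ be a point corresponding to $C+mA$, with $C$ reduced and not
containing $A$. Let $N$ be a thin neighbourhood of $A$, or a small ball
around a point off $A$. Take a general curve near $w$ and the inverse
image of $N$ in its normalisation. We call the connected components of
this inverse image the \emph{pieces} at $w$. The boundary circles of a
piece correspond to branches of $C$, which we call its \emph{ends}.

Since the parameter space is locally irreducible, the ends and the genus
of each piece do not depend on the curve chosen. Near $w$ and over $N$,
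the normalised universal curve is a disjoint union indexed by the
pieces. For a piece $T$ over $A$, let $\mu_T$ be the total intersection
multiplicity of its ends with $A$, and $m_T$ the multiplicity of $A$ in
its limit. The intersection number of $T$ with the class of $A$ is
$\mu_T-2m_T$.

In a stable map, a \emph{tail} is a copy of $A$ attached at one point.

\begin{lem}\label{lem:limit}
Let $V$ have genus $h\ge2$. The general point of a component of the
central fibre of $\mathcal V$ is the image of an unramified stable map
of one of the following kinds:
\begin{itemize}
\item[(i)] the general member of a Severi family of genus $h$, with some
tails;
\item[(ii)] general members $C_1,C_2$ of Severi families of degree $1$,
with $g(C_1)+g(C_2)=h$, with some tails, and joined either at one point
or through one copy of $A$.
\end{itemize}
\end{lem}

\begin{proof}
The component has dimension $h$. So the curves of positive degree in its
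general member have total genus $h$ and are general in their Severi
families. They are immersed, transverse to $A$ and to each other, and do
not meet each other on $A$. Moreover every piece has genus $0$, and the
dual graph of a stable limit is a tree. A piece $T$ over $A$ therefore
has $\mu_T\le2$ ends.

The flop of $A$ in $\mathcal X$ has the same fibres and changes the sign
of the class of $A$. If $m'_T$ is the multiplicity computed after the
flop, this gives $m_T+m'_T=\mu_T$. When $T$ has two ends, both
multiplicities are positive, because the limits of $T$ are connected.
Hence $m_T\le1$ in all cases, and stability excludes contracted
components.
\end{proof}

Near all the stable maps explicitly used below, a stable map is
determined by its image up to finitely many choices. Thus divisors of
$M_V$ through them give divisors of $\mathcal V$. Where in addition
Lemma \ref{lem:smooth} applies, $M$ and $\mathcal V$ are locally
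isomorphic.

\subsection{Families of small codimension}\label{ssec:codim}

Call an irreducible family of integral curves on $Y$ \emph{large} if it
has degree $1$ and dimension at least $7$, or degree $2$ and dimension
at least $16$. For degree $1$ on $X$, the following lemma is due to
Knutsen, Lelli-Chiesa and Mongardi \cite[Theorem 5.3, Remark 5.6]{KLM}.

\begin{lem}\label{lem:gon}
The normalisation of the general member $C$ of a large family $Z$ has
gonality at least $5$. So every effective divisor of degree at most $4$
imposes independent conditions on $\H^0(K_C)$.
\end{lem}

\begin{proof}
Let $\bar Y$ be $Y$ with $A$ contracted. A base point free pencil of
degree $d$ gives a rational curve in $\Sym^d\bar Y$ which determines
$C$. For the ample class induced by $L/L^2$, this curve has the same
degree as $C$, and every curve in $\Sym^d\bar Y$ has integer degree.

Suppose that these rational curves sweep out a variety $P$ of dimension
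$n$. Let $n+r$ be the dimension of the variety of pairs of points lying
on one of them, so $r\le n$. The trace of $\omega$ is non-degenerate at
the general point of $P$. Its two pull-backs to the variety of pairs
agree, because holomorphic forms on a $\P^1$-bundle come from the base.
So $P$ has a tangent subspace of dimension $r$ orthogonal to its whole
tangent space, and $n+r\le2d$. (This is Mumford's argument
\cite{mumford}.)

By bend and break, only finitely many rational curves of degree $1$ pass
through two given points. In degree $1$ we get
$\dim Z\le n+r-2\le2d-2$.

In degree $2$, take five general points on one of our curves. By the
finiteness just noted, no three of them lie on a rational curve of
degree $1$. So no broken curve contains all five, and bend and break
gives $\dim Z\le n+4r-5\le5d-5$. For $d\le4$ the two bounds are at most
$6$ and $15$.
\end{proof}

Let $Z$ be any irreducible family of integral curves, and $f$ the
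normalisation map of its general member $C$. Sending a deformation
$\dot f$ to $\eta=\omega(\dot f,df)$ embeds the tangent space of $Z$ in
$\H^0(K_C)$. Writing $\eta=\dot x\,dy-\dot y\,dx$, one checks the
following for features which persist along $Z$ (compare \cite{CH,DS}).
\begin{itemize}
\item[(a)] The form $\eta$ vanishes on the ramification divisor of $f$.
It vanishes to order at least $3$ at a ramification point whose image is
fixed.
\item[(b)] If the branch at $a$ has intersection multiplicity $\mu$ with
a fixed smooth germ, then $\eta$ vanishes to order at least $\mu-1$ at
$a$. The order is at least $\mu$ if $f(a)$ is fixed.
\item[(c)] Two tangent immersed branches give a non-trivial linear
relation between the values of $\eta$ at the two points. If their common
image is fixed, they give one between the derivatives. A relation
between values also results from three concurrent transverse branches,
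or from two branches meeting on a fixed curve and transverse to it.
\end{itemize}
In particular the general member of a large Severi family is nodal.

\begin{lem}\label{lem:simple}
Let $G\subset Y$ be a reduced curve and $Z$ a large divisor in a Severi
family. Assume that the general member $C$ of $Z$ passes through a fixed
point, or is tangent to $G$, or is singular at a point of $G$. Then only
one of these events occurs, and only once. It is respectively a smooth
point with varying tangent, a simple tangency, or a node with branches
transverse to $G$, and a first order deformation removes it.

Moreover $C$ is immersed, with pairwise transverse branches. In the
first two cases it is nodal.
\end{lem}

\begin{proof}
The tangent space of $Z$ is a hyperplane of $\H^0(K_C)$. Let $x$ be the
point where the event occurs. If $x$ is fixed, (a) and (b) show that $C$
is smooth at $x$ with varying tangent. If $x$ moves along $G$, fixing it
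gives a family of codimension $2$. By (a)--(c) we then have a simple
tangency, or a node with branches transverse to $G$.

The hyperplane is therefore defined by a condition at one point, or at
two points in the case of a node. Any other event, ramification point or
pair of tangent branches would add a condition at one or two other
points. A triple point would add one at three other points. We conclude
by Lemma \ref{lem:gon}.
\end{proof}

\begin{lem}\label{lem:strata}
Let $U$ be a Severi family of genus $h$ on $Y$. Let $W$ be a subvariety
of codimension $c\le2$ in a normal finite cover of $\overline U$. Assume
that the general member of $W$ is $C+mA$, with $C$ integral and moving
in a large family. Then a piece $T$ with $m_T>0$ has $m_T=1$, and meets
$A$ in at most $c-1$ points.

If $c=1$, the stable limit along $W$ is of one of four types:
\begin{itemize}
\item[I.] $m=0$ and $g(C)=h$, and the ramification divisor has degree at
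most $1$;
\item[II.] $m=0$, and $C$ is general of genus $h-1$, with one node left
unresolved;
\item[III.] $m=1$ and $g(C)=h$, and $A$ is attached at a simple tangency
with $C$;
\item[IV.] $m=1$, $C$ is general of genus $h-1$, and $A$ is attached at
two points.
\end{itemize}
In types II and IV the limit is unramified.
\end{lem}

\begin{proof}
Let $b_T$ be the number of ends of a piece $T$ over $A$. Then
$h-g(C)\ge\sum(b_T-1)$. By (b), the tangent space to the family of
curves $C$ vanishes on a divisor of degree $\sum(\mu_T-b_T)$. Lemma
\ref{lem:gon} now gives $\sum(\mu_T-1)\le c$. Since $T$ meets $A$ in
$\mu_T-2m_T\ge0$ points, the first assertion follows. The list for $c=1$
follows from the same inequalities, together with (a) and Lemma
\ref{lem:simple}.
\end{proof}

We call $U$ \emph{tame} if every subvariety of codimension at most $2$
in $\overline U$ satisfies the assumption of Lemma \ref{lem:strata}.
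This always holds in degree $1$ if $h\ge9$.

\subsection{Monodromy along a fixed curve}\label{ssec:mono}

Let $U$ be a Severi family on $Y$, of degree $k\le2$ and genus $h\ge3$.
Let $\widehat U$ be a normal irreducible finite cover of $\overline U$,
and $\mathcal C$ the normalisation of the universal curve over it. The
link between Severi varieties and rational maps of $K3$ surfaces, used
in the next proof, goes back to \cite{dedieu}.

\begin{lem}\label{lem:cover}
The general fibre of $\mathcal C\to Y$ is irreducible.
\end{lem}

\begin{proof}
Let $\phi:Y'\to Y$ be a resolution of the Stein factorisation, and
assume that its degree $d$ exceeds $1$. The general $C\in U$ lifts to a
nef curve $C'\subset Y'$. All forms $\eta$ vanish where $C'$ meets the
divisor of $\phi^*\omega$. As $|K_C|$ has no base point,
$K_{Y'}\cdot C'=0$, and $C'^2\ge2h-2$.

By the Hodge index theorem, the minimal model of $Y'$ has trivial
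canonical bundle. So the ramification divisor of $\phi$ is $\sum E_i$,
where the $E_i$ are the total transforms of the exceptional curves, and
$C'\cdot E_i=0$.

The map $\phi$ is branched along a curve of positive degree. Indeed $X$
is simply connected. A cover of $X_0$ branched only along $A$ would give
a nodal surface with trivial canonical bundle and orbifold Euler number
$45d/2>24$, which is impossible. Hence one of the numbers
$m_i=\phi^*L\cdot E_i$ is at least $L^2$.

The class $D=\phi^*L+\sum m_iE_i$ satisfies
$D^2=dL^2+\sum m_i^2>(L^2)^2$ and $D\cdot C'=kL^2$. The Hodge index
theorem gives $C'^2<k^2\le4$, contradicting $h\ge3$.
\end{proof}

Let $R\subset Y$ be an integral curve with $R\cdot C>0$. We take for
$\widehat U$ a Galois cover on which the branches of the nodes of $C$,
and the points of $C$ on $R$ and on $A$, are labelled. Below, a
specialisation is always to the general point of a divisor of type I in
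$\widehat U$, as described in Lemma \ref{lem:simple}.

\begin{prop}\label{prop:mono}
Assume either that $k=1$, $h\ge8$ and $R\ne A$, or that $U$ is tame and
$R=A$.
\begin{itemize}
\item[(i)] Suppose that no divisor of $\overline U$ consists of curves
containing $R$; this is automatic if $R\ne A$. Then every permutation of
$C\cap R$ is induced by a loop in $U$ which fixes the nodes of $C$, and
also the points of $C\cap A$ if $R\neq A$. Moreover each node of $C$ can
be specialised to a node on $R$.
\item[(ii)] Let $R=A$. Suppose that $C$ is singular, or that
$\overline U$ has a divisor of type III or IV. Then any two points of
$C\cap A$ can be specialised to the two branches of a node on $A$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the components of the inverse image of $R$ in $\mathcal C$
which dominate $R$. They are the closures $P_i$ of the sections given by
the points $p_i\in C\cap R$, and some \emph{vertical} components, lying
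over divisors of curves containing $R$. Apply (C1) and Lemma
\ref{lem:cover} over a general point of $R$. We see that all these
components are connected through intersections of dimension $h-1$
dominating $R$.

Consider such an intersection contained in $P_i$. Its image
$W\subset\widehat U$ has codimension $1$ or $2$. Both components pass
through the piece which contains $p_i$ at the general point $w\in W$.
Lemmas \ref{lem:simple} and \ref{lem:strata} leave two possibilities.
\begin{itemize}
\item[($\alpha$)] $W$ is a divisor. Then the other component is some
$P_l$, and $p_i,p_l$ come together in a simple tangency. The local
monodromy transposes $p_i$ and $p_l$, and fixes all other labels.
\item[($\beta$)] $W$ has codimension $2$. Then $R=A$, and the fibre of
$P_i$ over $w$ maps onto $A$. The piece contains no other $p_l$, so the
other component is vertical.
\end{itemize}

If there is no vertical component, the transpositions in $(\alpha)$ form
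a connected graph on $C\cap R$. This proves the first assertion of (i).

Next take a node of $C$, and the closure in
$\mathcal C\times_{\widehat U}\mathcal C$ of the pair of points above
it. This variety maps onto $Y$, since $K_C$ separates the two points. So
it contains a divisor dominating $R$. If this divisor lies over a
divisor of $\widehat U$, we have the required specialisation.

Otherwise it lies over a locus of codimension $2$. Then $R=A$, and over
a general point of that locus the node sweeps out $A$. A piece with
$m_T=1$ is a single smooth sheet near a general point of $A$. So there
are two pieces with $m_T=1$, and the inequality $\sum(\mu_T-1)\le2$
shows that they contain no $p_i$. The inverse image of $A$ has pure
codimension $1$ in $\mathcal C$, so it has a vertical component in these
pieces. This contradiction proves (i).

If there is no vertical component, (ii) follows from (i). If there is
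one, each connected component of the graph contains an index for which
$(\beta)$ occurs. Applying the Galois group, $(\beta)$ occurs for every
$i$. Fix $l\ne i$ and work near the corresponding point $w$. There $p_l$
lies in another piece, which is a disc transverse to $A$, so its image
in $A$ is a regular function. Requiring $p_i$ and $p_l$ to have the same
image defines a non-empty divisor of $P_i$, finite over $\widehat U$.
Along it two different branches meet on $A$, and Lemmas \ref{lem:simple}
and \ref{lem:strata} give (ii).
\end{proof}

We also need to degenerate curves tangent to $R$.

\begin{lem}\label{lem:tangent}
Let $U\subset|L|$ be a Severi family of genus $h\ge9$ on $X$. Let
$Z\subset U$ be a divisor of curves tangent to $R$ at a moving point
$a$. Then $\overline Z$ contains a curve of genus $h-1$ with a node at a
smooth point of $R$, with both branches transverse to $R$. This node is
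smoothed in $U$ and is the limit of $a$.
\end{lem}

\begin{proof}
Let $\widehat U$ be the normalisation of $\overline U$. Let $\mathcal Q$
be the normalised graph of the tangent direction map
$\mathcal C\dashrightarrow\P T_X$.

By Theorem \ref{theo:chen}, $\overline U$ has a divisor of type II,
whose unresolved node is at a general point $x\in X$. Near that node the
tangent direction is $u\,\partial_uf-v\,\partial_vf$. So $\mathcal Q$ is
locally the blow-up of $u=v=0$. Let $\mathcal E$ be the closure of the
exceptional divisor. One of its lines is a section of
$\mathcal Q_x\to\P T_{X,x}$. By Lemma \ref{lem:cover}, the general fibre
of $\mathcal Q\to\P T_X$ is therefore irreducible, of dimension $h-2$.

Now let $\xi$ be the tangent direction of $R$ at a general point $x$. At
each point of the fibre $\mathcal Q_\xi$, the marked piece over $x$ has
intersection multiplicity at least $2$ with $R$. It follows that
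$\mathcal Q_\xi$ has dimension $h-2$, and by (C1) it is connected in
codimension one. The divisor $Z$ gives one of its components, $Z_\xi$.

As $x$ varies, a divisor of $\mathcal Q_\xi$ sweeps out a family of
curves $C$ of dimension $h-2\ge7$. One cannot have $g(C)=h-2$, since $C$
would be transverse to $R$. If $g(C)=h-1$, Lemma \ref{lem:simple} shows
that either $C$ is a curve as in the statement, or it is nodal and
simply tangent to $R$. If $g(C)=h$, then $\deg\ram\le2$ by (a).

In the last two cases $h^0(\ram+2a)=1$, by Lemma \ref{lem:gon}. Lemma
\ref{lem:smooth} then shows that $\mathcal Q\to\P T_X$ is smooth at the
point. So if $Z_\xi$ meets another component in codimension one, it does
so along curves as in the statement. Otherwise $Z_\xi=\mathcal Q_\xi$.
Then it contains $\mathcal E_\xi$, which has dimension at least $h-3$,
and whose general member is again such a curve.
\end{proof}

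\subsection{Reducible curves}\label{ssec:split}

Let $U_1,U_2\subset|L|$ be Severi families on $X$, of genera $h_1\ge8$
and $h_2\ge0$. Glue the normalisations of general members $C_1,C_2$ at
two of their intersection points. This map is unramified. By Lemma
\ref{lem:smooth} and a dimension count, it deforms to a Severi family
$U_1\#U_2\subset|2L|$ of nodal curves of genus $h_1+h_2+1$. By
Proposition \ref{prop:mono}, the choice of the two points is irrelevant.
We call a Severi family in $|2L|$ \emph{split} if its closure contains
some $U_1\#U_2$.

\begin{lem}\label{lem:split}
A split family has full monodromy. Its closure contains a family
$U_1\#U_2$ with $(h_1,h_2)=(8,0)$.
\end{lem}

\begin{proof}
It suffices to treat $U_1\#U_2$. By Proposition \ref{prop:mono} with
$R=C_2$, the monodromy group contains all permutations of the unglued
points of $C_1\cap C_2$. Specialise a given node of $C_1$ to $C_2$, or
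let $C_1$ pass through a given node of $C_2$. After permuting
$C_1\cap C_2$, exactly one gluing point tends to the resulting triple
point. Lemma \ref{lem:exchange} then transposes the given node with an
unglued point of $C_1\cap C_2$. So the monodromy is full. The second
assertion follows from Theorem \ref{theo:chen}.
\end{proof}

\begin{prop}\label{prop:split}
Let $V\subset|2L|$ be a Severi family of genus $h$. Suppose that the
central fibre of $\mathcal V$ contains a subvariety $W$ of dimension at
least $\max(h-2,17)$ whose general member has two components of degree
$1$. Then $V$ is split.
\end{prop}

\begin{proof}
Let $w\in W$ be general, with curve $C_1+C_2+mA$. Since
$g(C_1)+g(C_2)\ge\dim W$, we may assume $g(C_1)\ge9$. This inequality
persists in all deformations of $C_1$.

\step{Step 1: reduction to a divisor of $\mathcal V$.}
Some piece $T$ at $w$ has ends on both $C_1$ and $C_2$. Its genus is at
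most $h-g(C_1)-g(C_2)\le2$. If it were $2$, the $C_i$ would be general
and $T$ would have just two ends. As in Lemma \ref{lem:limit}, the limit
of $T$ would be two transverse discs, or two discs joined by one copy of
$A$, and $T$ would have genus $0$. So $T$ has genus $\gamma\le1$.

The collars of $T$ form trivial families of annuli. Glue a fixed disc
with two marked points to each of them. This defines a holomorphic map,
from the complement of an analytic subset in a neighbourhood of $w$, to
the moduli space $M_{\gamma,n}$ of smooth pointed curves. As
$\gamma\le1$, this space is affine.

The map does not extend over $w$, since in any stable limit the added
discs lie on different components. By normality it fails to extend over
the general point of some divisor $D$ through $w$. Now it does extend
along integral curves of genus $h$. It also extends along components of
kind (i) in Lemma \ref{lem:limit}, because the tails are unstable and
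get contracted.

So there are two cases. Either $D$ comes from a Severi family of genus
$h-1$ in $\overline V$, or its general member has two components of
degree $1$. In the first case $D$ contains $W$, as $w$ is general, and
we conclude by induction on $h$. We assume the second case.

\step{Step 2: reduction to a divisor dominating $\Delta$.}
Suppose that $D$ lies in the central fibre. It is of kind (ii) in Lemma
\ref{lem:limit}; we keep the names $C_1,C_2$, and we fix $C_2$. Choose
points $p\in C_1$ and $q\in C_2$ of the normalisations, both lying over
$A$. If a copy of $A$ joins the two curves, we take its two points of
attachment. Otherwise we require that exactly one of $p,q$ carries a
tail.

Specialise $C_1$ so that $p$ and $q$ have the same image. By Lemmas
\ref{lem:simple} and \ref{lem:strata}, this happens along a divisor of
type I, and the three branches are transverse. If the two curves are
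joined directly, Proposition \ref{prop:mono} lets us assume that the
gluing point tends to $(p,q)$. The limit $f\in M_V$ has one contracted
component, attached by three nodes to $C_1$, $C_2$ and a copy of $A$.

Assume that one of these nodes cuts off a subcurve of class $L$. The
locus where it persists is a divisor of $M_V$. This divisor is not in
the central fibre, by Lemmas \ref{lem:limit} and \ref{lem:period}. So it
dominates $\Delta$, as we want.

Otherwise, all maps near $f$ with $t\ne0$ have smooth source. Since
$h\ge17$, Lemmas \ref{lem:smooth} and \ref{lem:strata} show that $M$ is
smooth in codimension one there. The components of the central fibre of
$M$ through $f$ have dimension $h$, and their general points are
unramified. By (C2), the germ of $M$ at $f$ is irreducible. Hence $M_V$
contains the maps obtained by moving $C_1$ off the triple point, joining
it directly to $C_2$, and attaching the copy of $A$ as a tail to either
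curve.

We may thus assume that the curves are joined directly, and we may
transfer tails one at a time. The two sides have classes $L+aA$ and
$L-aA$, where $a\ne0$ by Lemma \ref{lem:period}. A curve of class $L-jA$
meets $A$ in $2j$ points. So the side of class $L+|a|A$ has a tail, and
the other side has a point over $A$ without tail. Transferring lowers
$|a|$. When $|a|=1$, the map $f$ has a node cutting off the class $L$.

\step{Step 3: divisors of reducible curves on $X$.}
We now have a divisor of $\overline V$ with general member $C_1+C_2$. If
$g(C_1)+g(C_2)=h-1$, both curves are general and the stable limit has
two transverse nodes. By Lemma \ref{lem:period}, both nodes join $C_1$
to $C_2$. Thus $V=U_1\#U_2$. Here $g(C_1)\ge8$ would be enough.

If $g(C_1)+g(C_2)=h$, the limit has a single node, which is not
transverse by Lemma \ref{lem:period}. So $C_2$ is general, and for fixed
$C_2$ the curve $C_1$ moves in a divisor of curves tangent to $C_2$ at
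the gluing point. Specialise $C_1$ as in Lemma \ref{lem:tangent}. We get
a map with a contracted component, attached once to $C_2$ and twice to a
curve of genus $g(C_1)-1\ge8$.

Consider the divisor where one of the last two nodes persists.
Normalising that node, we obtain deformations of a map with a transverse
separating node. By Lemma \ref{lem:period} they remain reducible. We are
back in the first case.
\end{proof}

\subsection{Splitting off the rational curve}\label{ssec:descent}

Let $U\subset|kL-jA|$ be a large Severi family on $X_0$, with general
member $C$. Attach tails at a set $I$ of $j$ of the $2j$ points of
$C\cap A$. The resulting unramified map deforms to $X_t$, where all its
nodes are smoothed. So it determines a Severi family
$V(U,I)\subset|kL|$ of the same genus as $U$.

The nodes of the general curve in $V(U,I)$ come from the nodes of $C$
and from $j^2$ pairs $(p,p')$. Here $p\in I$ and $p'\notin I$, and
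$(p,p')$ denotes the crossing of the tail attached at $p$ with the
branch at $p'$. The genus formula shows that there are no other nodes.

\begin{lem}\label{lem:III}
If $\overline U$ has a divisor $\{C'+A\}$ of type III, then $C'$ lies in
a unique Severi family $U'$, and $V(U,I)=V(U',I')$ for some $I'$.
\end{lem}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:smooth}. Put $V=V(U,I)$. Then
$M_V$ contains the map formed by $C'$ and $j+1$ tails, one of them at
the tangency. The locus where this tail persists is a divisor of $M_V$,
necessarily in the central fibre. The other tails persist on it by Lemma
\ref{lem:period}. For dimension reasons, it consists of general members
of $U'$ with $j+1$ tails.
\end{proof}

\begin{prop}\label{prop:descent}
Let $V\subset|kL|$ be a Severi family of genus $h$ on $X$. Assume either
that $k=1$ and $h\ge10$, or that $k=2$, $h\ge20$ and $V$ is not split.
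Then there is a tame Severi family $U\subset|kL-jA|$, with $j\ge1$ and
with no divisor of type III or IV, such that one of the following holds:
\begin{itemize}
\item[(i)] $U$ has genus $h$, and $V=V(U,I)$;
\item[(ii)] $U$ consists of smooth curves of genus $h-1$, and $V$ is
obtained from $V(U,I)$ by smoothing a node.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:limit} and Proposition \ref{prop:split}, we can write
$V=V(U,I)$. Choose $j$ maximal. The family $U$ is tame, by Proposition
\ref{prop:split} if $k=2$. It has no divisor of type III, by Lemma
\ref{lem:III}.

Suppose that it has none of type IV. Then $j\ge1$, because for $j=0$ the
curves containing $A$ form a hyperplane in $|kL|$. So (i) holds.

Suppose now that $\overline U$ has a divisor $U'+A$ of type IV, with $A$
attached at $p$ and $p'$. The family $U'$ has genus $h-1$ and class
$kL-(j+1)A$. Put $V'=V(U',I\cup\{p\})$. By Lemma \ref{lem:smooth}, $V$
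is obtained from $V'$ by smoothing the node $(p,p')$. If $k=2$, the
family $V'$ is not split. As $h-3\ge17$, Proposition \ref{prop:split}
shows that $U'$ is tame. For $k=1$ this is clear.

If Proposition \ref{prop:mono}(ii) does not apply to $U'$, then our
assertion (ii) holds with $U'$ in place of $U$. If it applies,
specialise $p$ and $p'$ to the branches of a node $\nu$ on $A$. By Lemma
\ref{lem:exchange}, the nodes $(p,p')$ and $\nu$ of $V'$ are exchanged
by monodromy. So $V$ is also obtained by smoothing $\nu$. That can be
done on $X_0$, and gives $V=V(U'',I'')$ with $U''$ of genus $h$ and
class $kL-(j+1)A$. This contradicts the maximality of $j$.
\end{proof}

\begin{lem}\label{lem:whole}
Let $U$ be a tame Severi family of class $\beta$ on $X_0$, with no
divisor of type III or IV. Let $V$ be the family to which it deforms in
a $\beta$-deformation. Then the whole limit of $\overline V$ is
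$\overline U$.
\end{lem}

\begin{proof}
Lemma \ref{lem:smooth} applies along divisors of types I and II. So the
component of the central fibre of $\mathcal V$ given by $U$ meets no
other component in codimension one. Now use (C1).
\end{proof}

The next statement is a special case of the theorem of Bruno and
Lelli-Chiesa \cite{BLC}. We include the short proof which the above
provides.

\begin{prop}\label{prop:prim}
For $10\le h\le g$, there is exactly one Severi family of genus $h$ in
$|L|$.
\end{prop}

\begin{proof}
We use induction on $g$, and apply Proposition \ref{prop:descent} to
every Severi family. By Proposition \ref{prop:mono}(i), the family $U$
determines $V$ in both cases of that proposition. So it suffices to show
that only one $U$ occurs. In case (ii) the relation $g-j^2=h-1$
determines $U$.

Assume then that case (i) occurs, and take such a $U$ with $j$ minimal.
The class $\beta=L-jA$ is primitive, of genus $g-j^2<g$. By induction
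and Lemmas \ref{lem:smooth} and \ref{lem:whole}, $\overline U$ contains
the image of every unramified map to $X_0$ of genus $h$ and class
$\beta$.

Let $U'\subset|L-j'A|$ be another family which occurs. In case (i),
adding $j'-j$ tails gives $U'+(j'-j)A\subset\overline U$, hence $U'=U$.
In case (ii) we have $j'>j$. We add one copy of $A$ attached at two
points, and $j'-j-1$ tails. This produces a divisor of $\overline U$
consisting of curves containing $A$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}\label{ssec:proof}

\begin{prop}\label{prop:DM}
Let $V\subset|2L|$ be a Severi family of genus $h\ge20$ on $X$. Then
$\overline V$ contains a Severi family of genus $h-1$. If $h=20$, the
monodromy of $V$ is transitive on the nodes.
\end{prop}

\begin{proof}
For split families use Lemma \ref{lem:split}. Otherwise apply
Proposition \ref{prop:descent}. In its case (ii) the first assertion is
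clear. That case requires $j^2=4g-2-h$, which is impossible modulo $4$
when $h=20$. So we may assume case (i): $V=V(U,I)$.

We prove the first assertion by induction on $g$. Deform $U$ in a
$(2L-jA)$-deformation. The closure of the resulting family contains a
Severi family of genus $h-1$. This holds by Theorem \ref{theo:chen} if
$j$ is odd, and by induction if $j$ is even. By Lemma \ref{lem:whole},
$\overline U$ has a divisor which is not of type I. It is therefore of
type II, and consists of a Severi family $U'$ of genus $h-1$. Then
$V(U',I)\subset\overline V$.

By Proposition \ref{prop:mono}(i), all nodes $(p,p')$ lie in one
monodromy orbit. By the same proposition, any node of the general curve
of $U$ can be specialised to $A$, with exactly one of its branches in
$I$. By Lemma \ref{lem:exchange} it lies in that orbit too.
\end{proof}

For a Severi family $V\subset|2L|$ of genus $20$, we may thus write
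$V^+$ for the unique family of genus $21$ obtained by smoothing a node.

\begin{prop}\label{prop:plus}
If $g\ge8$, then $V^+$ is split for every such $V$.
\end{prop}

\begin{proof}
Let $U\subset|2L-jA|$ be a Severi family of genus $20$ on $X_0$, with
$j\ge1$. Then $V(U,I)^+$ does not depend on $I$. Indeed, let $I'$ be
obtained from $I$ by replacing $p$ with $p'$. Smoothing $(p,p')$ in
$V(U,I)$ and smoothing $(p',p)$ in $V(U,I')$ both amount to deforming
the unramified map with a copy of $A$ attached at $p$ and $p'$.

Call $U$ \emph{good} if $V(U,I)^+$ is split. By Proposition
\ref{prop:descent}, it suffices to show that every $U$ is good.

Consider a $(2L-A)$-deformation. This class is primitive, so by
Proposition \ref{prop:prim} it contains a single Severi family of genus
$20$. Let $\mathcal W$ be the central fibre of the normalisation of its
closure. By (C1), $\mathcal W$ is connected in codimension one. Each $U$
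as above, with $j-1$ tails, gives a component of $\mathcal W$. By Lemma
\ref{lem:limit}, the remaining components are of kind (ii). Call a
component good if it is of kind (ii) or comes from a good $U$.

\step{Goodness propagates.}
Suppose that a component coming from $U$ meets a good component along a
divisor. If the general curve of this divisor has two components of
degree $1$, then $V(U,I)$ is split by Proposition \ref{prop:split}.

Otherwise the good component comes from some $U'$, and Lemma
\ref{lem:strata} applies to both families. Types II and IV are excluded,
because $\mathcal W$ is smooth along them. So the general curve of the
divisor has a component of genus $20$, lying in a unique Severi family
$U''$. Each of $U$ and $U'$ either equals $U''$, or is related to it as
in Lemma \ref{lem:III}. Hence $U$ is good.

\step{There is a good component.}
If $g\ge11$, apply Theorem \ref{theo:chen} and Lemma \ref{lem:limit} to
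an $L$-deformation and to an $(L-A)$-deformation. We get unramified maps
to $X_0$ of genus $10$ and of classes $L$ and $L-A$. Joining them at one
point gives a component of $\mathcal W$ of kind (ii).

If $8\le g\le10$, take general smooth curves $C_1\in|L|$ and
$C_2\in|L-A|$ on $X_0$. Glue them at $22-2g\ge2$ points. The resulting
map deforms on $X_0$ to a Severi family $U\subset|2L-A|$ of genus $20$.
Both $C_1$, and $C_2$ with a tail, deform to curves of class $L$ on $X$.
Hence $V(U,I)$ is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $V\subset|2L|$ be a Severi family of genus $h\ge21$. By Proposition
\ref{prop:DM}, its closure contains $(V')^+$ for some family $V'$ of
genus $20$. So $V$ is split, by Proposition \ref{prop:plus}. By Lemma
\ref{lem:split}, it has full monodromy, and it is the only family of
genus $h$ whose closure contains a certain $U_1\#U_2$ with
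$(h_1,h_2)=(8,0)$.

Put $e=\min(g,10)$. There is a unique Severi family $U_e\subset|L|$ of
genus $e$: this is clear if $e=g$, and follows from Proposition
\ref{prop:prim} otherwise. Smoothing nodes of the two curves shows that
$U_1\#U_2$ lies in the closure of $U_e\#U_e$. The latter family has
genus $2e+1\le h$ and full monodromy. Therefore $V$ is the unique family
of genus $h$ whose closure contains $U_e\#U_e$. This family exists, is
generically nodal, and does not depend on $V$.
\end{proof}

\begin{rem}
(i) The bound $21$ comes from Lemma \ref{lem:gon}, which we need in
codimension up to $3$ in genus $20$, and for the larger half of a
reducible curve. There is no reason to think it optimal. The theorem
leaves the values $0\le h\le20$ undecided.

(ii) The main obstacle for $k\ge3$ is Proposition \ref{prop:split}. The
curve residual to a component of large genus may then be non-reduced, or
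contain rational curves of higher degree, to which Lemma \ref{lem:X0}
does not apply. Moreover the proof of Lemma \ref{lem:cover} requires
$2h-2\ge k^2$. The conjecture of \S\ref{ssec:USV} for all $k$ and $h$ is
thus not proved here.
\end{rem}

\end{document}
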